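\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic map heat flow at the Serrin endpoint]{Energy convexity and uniqueness of the harmonic map heat flow at the Serrin endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $n\ge3$, a weak solution of the harmonic map heat flow into a closed manifold is smooth in the interior and is determined by its initial and boundary values, provided its gradient stays bounded in $L^n$. This confirms a conjecture of Huang and Wang. The bound may be large, the boundary values may be rough, and no energy inequality is assumed. The conclusions persist when $L^n$ is enlarged to a Lorentz space $L^{n,q}$ with $q<\infty$.

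The proof rests on two convexity estimates for the Dirichlet energy. The first gives the local energy inequality up to the boundary. This leads to a Liouville theorem for ancient solutions, and then to a gradient estimate that the Hardy inequality can absorb. The resulting second estimate implies uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing question about the \emph{harmonic map heat flow}
\begin{equation}\label{eq:flow}
\left\{
\begin{aligned}
u_t-\Delta u&=A(u)(\nabla u,\nabla u)&&\text{on }M\times(0,T),\\
u&=u_0&&\text{on }(M\times\{0\})\cup(\partial M\times(0,T))
\end{aligned}\right.
\end{equation}
is to identify the classes of weak solutions in which the data determine the solution. Here $N\subset\RR^L$ is a closed smooth submanifold with second fundamental form $A$, and $T<\infty$. The domain $M$ is a connected smooth Riemannian $n$-manifold. It is either compact, with or without boundary, or complete without boundary and of bounded geometry (positive injectivity radius, with the curvature and its covariant derivatives bounded). The map $u_0:M\to N$ has finite \emph{Dirichlet energy}
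\[
E(u_0)=\frac12\int_M|\nabla u_0|^2 .
\]
A \emph{weak solution} is a map $u:M\times(0,T)\to N$ with $\nabla u,u_t\in L^2(M\times(0,T))$ that satisfies the equation in distributions, has initial trace $u_0$, and obeys $u(\cdot,t)-u_0\in W^{1,2}_0(M)$ for a.e.\ $t$.

The flow was introduced by Eells--Sampson \cite{ES}. Global weak solutions were constructed by Struwe \cite{S85} and Chang \cite{Ch} on surfaces, and by Chen--Struwe \cite{CS} and Chen--Lin \cite{CL} in higher dimensions. On surfaces, Freire \cite{Fr} proved uniqueness among solutions with non-increasing energy. A bound on the energy is not enough, as shown by Topping \cite{To} and Bertsch--Dal Passo--van der Hout \cite{BDH}. In dimension three, non-uniqueness goes back to Coron \cite{Co}.

It is therefore natural to impose, as for the Navier--Stokes equations, a scale-invariant condition of Serrin type:
\[
\nabla u\in L^m(0,T;L^l(M)),\qquad \frac nl+\frac2m=1 .
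\]
Huang--Wang \cite{HW} proved smoothness and uniqueness in this class when $l>n$ and $m>2$. They conjectured that both hold at the endpoint $(l,m)=(n,\infty)$; see Remark 1.6 in the arXiv version of their paper. The best results at the endpoint that we know of are the following. Lin--Wang \cite{LW} proved uniqueness when $\nabla u\in C^0([0,T];L^n)$. C.~Wang \cite{W} proved smoothness when $M$ is closed and $n\ge4$, along with a continuation criterion for classical solutions when $n\ge3$. The difficulty, as pointed out in \cite{HW}, is that a bound in $L^n$ does not by itself prevent $|\nabla u|^n$ from concentrating.

In this paper we prove the conjecture for all $n\ge3$, under the weaker hypothesis
\begin{equation}\label{eq:hyp}
K:=\operatorname*{ess\,sup}_{0<t<T}\|\nabla u(\cdot,t)\|_{L^{n,q}(M)}<\infty\quad\text{for some }q\in[n,\infty).
\end{equation}
The conjecture is the case $q=n$.

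\begin{thm}\label{thm:unique}
Let $n\ge3$. Two weak solutions of \eqref{eq:flow} that have the same $u_0$ and satisfy \eqref{eq:hyp} coincide.
\end{thm}

\begin{rmk}
The restriction $n\ge3$ is necessary, since the examples in \cite{To,BDH} have bounded energy. For non-compact $M$, the statement in \cite{HW} mentions only completeness. We do use bounded geometry in that case.
\end{rmk}

Our second result contains the regularity part of the conjecture. Write $d(x)=\dist(x,\partial M)$, with $d\equiv\infty$ if $\partial M=\emptyset$.

\begin{thm}\label{thm:regular}
Let $n\ge3$, and let $u$ be a weak solution of \eqref{eq:flow} satisfying \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] The map $u$ is smooth on $(M\setminus\partial M)\times(0,T]$. For every $\ep>0$ there is $C_\ep$, depending also on $u$, such that
\begin{equation}\label{eq:grad}
|\nabla u(x,t)|^2\le\ep\Big(\frac1{d(x)^2}+\frac1t\Big)+C_\ep .
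\end{equation}
\item[(b)] If $u_0|_{\partial M}$ is smooth, then $u$ is smooth on $M\times(0,T]$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $n=3$, the smoothness of weak solutions appears to be new even when $M$ is closed and $q=3$. Part (b) shows that a classical solution on a compact manifold cannot blow up, in the interior or at the boundary, while \eqref{eq:hyp} holds.

One cannot allow $q=\infty$. The map $x/|x|$ on the unit ball is a singular weak solution with gradient in $L^{n,\infty}$. Moreover, for $3\le n\le6$, Germain--Ghoul--Miura \cite{GGM} found distinct self-similar solutions on $\RR^n$ with the same homogeneous initial map (of infinite energy), and their gradients are bounded in $L^{n,\infty}$.
\end{rmk}

The link between the two theorems is a convexity estimate, in which the competitor $v$ is subject to no scale-invariant bound.

\begin{thm}\label{thm:convex}
Let $u$ be as in Theorem \ref{thm:regular}. There is a constant $C$ such that, for a.e.\ $t\in(0,T)$ and every $v:M\to N$ with $w:=v-u(\cdot,t)\in W^{1,2}_0(M)$,
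\begin{equation}\label{eq:convex}
\frac14\int_M|\nabla w|^2\le E(v)-E(u(\cdot,t))+\int_Mu_t\cdot w+\Big(\frac1{8t}+C\Big)\int_M|w|^2 .
\end{equation}
\end{thm}

Our starting point is the recent work of Cheng--Lin--Zhou \cite{CLZ} on the $H$-surface flow. They obtain convexity and uniqueness at small energy by absorbing an interior gradient estimate with the Hardy inequality. This device was used earlier for harmonic maps by L.~Wang \cite{LuW} and Huang--Wang \cite{HW}, and convexity at small energy is due to Colding--Minicozzi \cite{CM}. Under \eqref{eq:hyp} nothing is small, so the smallness has to be produced. There are three steps.

\begin{enumerate}
\item[(i)] We test the equation with a backward difference quotient in time, as in \cite[Sections 4 and 5]{CLZ}. We keep the square term that is discarded there, and show that it absorbs the nonlinearity up to a vanishing error. For $n=3$ this requires a lower bound for the concentration scale of a time slice in terms of $\|u_t\|_2$. The outcome is the local energy inequality up to a boundary with rough data. Such an inequality is usually part of the hypotheses in the partial regularity theory \cite{Fe,FWWZ}.

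\item[(ii)] In similarity variables the same inequality is Struwe's monotonicity formula \cite{S88}. We use it to show that ancient solutions with bounded critical norm are constant, on $\RR^n$ and on a half-space. The final ingredient is the backward uniqueness theorem of Escauriaza--Seregin--\v Sver\'ak \cite{ESS}, whose use for this flow is due to C.~Wang \cite{W}. For Navier--Stokes counterparts, see \cite{Se} (boundaries), \cite{Ph} (Lorentz spaces) and \cite{AB} (ancient solutions).

\item[(iii)] These two steps show that the rescaled energy tends to zero with the scale, uniformly up to the parabolic boundary. This gives \eqref{eq:grad}, and the Hardy inequality gives \eqref{eq:convex}. The concluding Gronwall argument is that of \cite{LuW,HW}.
\end{enumerate}

Section \ref{sec:prelim} contains preliminary material. Sections \ref{sec:energy}, \ref{sec:ancient} and \ref{sec:main} carry out steps (i), (ii) and (iii), respectively. The appendices record a standard gradient estimate and the unique continuation results that we quote.

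\section{Preliminaries on Lorentz spaces and rescaling}\label{sec:prelim}

From now on $3\le n\le q<\infty$. A \emph{model space} is $\RR^n$ or the closed half-space $\{x^n\ge0\}$, and $\Omega$ denotes either $M$ or a model space. Compact subsets of $\Omega$ may meet $\partial\Omega$, and the subscript ``loc'' refers to such sets. We write $B_r(x)$ for balls in $\Omega$, and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$.

Since $A$ takes normal values and $N$ is compact, there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:A}
|A(y)(X,X)|\le\Lambda|X|^2,\qquad |A(y)(X,X)\cdot(y'-y)|\le\Lambda|X|^2|y'-y|^2
\end{equation}
for all $y,y'\in N$ and $X\in T_yN$.

Let $\|\cdot\|_{n,q}$ be the usual norm on $L^{n,q}$. It is lower semicontinuous under weak convergence, and $\|\nabla u\|_{n,q}$ is invariant under dilations. Also,
\[
\|f\|_{n,q}^q\simeq\sum_{j\in\mathbb Z}\big(2^j\,|\{|f|>2^j\}|^{1/n}\big)^q .
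\]
We write $\|f\|_{*;S}$ for the norm in $L^{n,\infty}(S)$, which is at most $C\|f\|_{n,q}$. The following facts are standard.
\begin{enumerate}
\item[(L1)] For $1\le p<n$, we have $\int_S|f|^p\le C\|f\|_{*;S}^p|S|^{1-p/n}$.
\item[(L2)] If $f\in L^{n,q}(\Omega)$, then $\|f\|_{*;S}\to0$ as $|S|\to0$, and $\|f\|_{*;\Omega\setminus B_R}\to0$ as $R\to\infty$.
\item[(L3)] For $1<s<n$ and compactly supported $w$ on $\RR^n$, we have $\|fw\|_s\le C\|f\|_*\|\nabla w\|_s$. The same holds on a cube if $w$ has mean zero. It also holds for $w$ supported in a fixed compact subset of $\Omega$, with $\|\nabla w\|_s+\|w\|_s$ on the right.
\end{enumerate}

We shall rescale in the following way. Let $r_k\to0$ and $x_k\in\Omega$, and pass to a subsequence. If $\dist(x_k,\partial\Omega)/r_k\to\infty$, use normal coordinates at $x_k$. If this ratio is bounded, use Fermi coordinates at the nearest boundary point. After dilating by $r_k^{-1}$, the points $x_k$ stay bounded and the metrics converge smoothly on compact sets to the flat metric of a model space. If $\varphi:\Omega\to N$ is a fixed map with $\nabla\varphi\in L^{n,q}$, then by (L2) its rescalings satisfy
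\begin{equation}\label{eq:data}
\|\nabla\varphi_k\|_{*;Z}\to0\quad\text{for every compact }Z .
\end{equation}
In particular, a subsequence of $(\varphi_k)$ converges in $W^{1,2}_\loc$ to a constant.

\begin{lemm}\label{lem:compact}
Let $\Omega$ be a model space and $I$ a compact interval. Let $g_k$ be metrics on an exhaustion of $\Omega$ that converge smoothly to the flat metric. Suppose that the $N$-valued maps $u_k(x,t)$ satisfy
\[
-\Delta_{g_k}u_k=A(u_k)(\nabla u_k,\nabla u_k)+f_k,\qquad\|\nabla u_k(\cdot,t)\|_{n,q}\le K,
\]
with $\partial_tu_k$ and $f_k$ bounded in $L^2_\loc(\Omega\times I)$. Suppose also that $u_k(\cdot,t)=\varphi_k$ on $\partial\Omega$, where the $N$-valued maps $\varphi_k$ converge in $W^{1,2}_\loc$ to a constant $c$.

Then, along a subsequence, $u_k\to U$ and $\nabla u_k\to\nabla U$ strongly in $L^2_\loc(\Omega\times I)$, while $\partial_tu_k\rightharpoonup U_t$ and $f_k\rightharpoonup f$. The limit satisfies $-\Delta U=A(U)(\nabla U,\nabla U)+f$, equals $c$ on $\partial\Omega$, and has $\nabla U\in L^\infty(I;L^{n,q})$.
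\end{lemm}

\begin{proof}
By Rellich's theorem and the compactness of $N$, a subsequence converges weakly in $W^{1,2}_\loc(\Omega\times I)$ and strongly in every $L^p_\loc$, $p<\infty$. The maps $w_k=u_k-U-(\varphi_k-c)$ vanish on $\partial\Omega$, are bounded, and tend to zero in every $L^p_\loc$. For a cut-off function $\zeta(x)\ge0$, the equation gives
\[
\iint\zeta\langle\nabla u_k,\nabla w_k\rangle=\iint\zeta\big(A(u_k)(\nabla u_k,\nabla u_k)+f_k\big)\cdot w_k-\iint w_k\cdot\langle\nabla\zeta,\nabla u_k\rangle .
\]
By (L1), $|\nabla u_k|^2$ is bounded in $L^{5/4}_\loc$, so the right-hand side tends to zero. Since $\nabla\varphi_k\to0$ in $L^2_\loc$, we get $\iint\zeta|\nabla u_k-\nabla U|^2\to0$. The other assertions follow by passing to the limit.
\end{proof}

\begin{lemm}\label{lem:static}
Let $\Omega$ be a model space and $b$ a smooth vector field on it. Suppose that $\psi:\Omega\to N$ is constant on $\partial\Omega$, has $\nabla\psi\in L^{n,q}(\Omega)$, and is a weak solution of
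\[
-\Delta\psi=A(\psi)(\nabla\psi,\nabla\psi)+b\cdot\nabla\psi .
\]
Then $\psi$ is smooth up to the boundary. If $b=0$, then $\psi$ is constant.
\end{lemm}

\begin{proof}
Write the equation as $-\Delta\psi=V\cdot\nabla\psi$, with $|V|\le C(|\nabla\psi|+|b|)$. Given $x_0\in\Omega$, let $D\subset\Omega$ be a small ball or smoothed half-ball containing a relative neighborhood of $x_0$. Let $\zeta$ be a cut-off function that equals $1$ near $x_0$ and vanishes near $\partial D\setminus\partial\Omega$. Let $c$ be the boundary value of $\psi$, or $c=0$ if there is no boundary. Then $w=\zeta(\psi-c)\in W^{1,2}_0(D)$ solves
\[
-\Delta w=V\cdot\nabla w+F,\qquad F\in L^{2n/3}(D)\subset W^{-1,2n}(D).
\]
For $s\in\{2,2n\}$ the conjugate exponent lies in $(1,n)$. Hence (L3) and duality give
\[
\|V\cdot\nabla w\|_{W^{-1,s}}\le C\|V\|_{*;D}\|\nabla w\|_s .
\]
By (L2), if $D$ is small enough, then $w\mapsto(-\Delta)^{-1}(V\cdot\nabla w+F)$ is a contraction on both $W^{1,2}_0(D)$ and $W^{1,2n}_0(D)$. The two fixed points agree, so $\nabla\psi\in L^{2n}_\loc$. Smoothness follows from the $L^p$ and Schauder estimates.

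Now let $b=0$. On $\partial\Omega$ the vector $x$ is tangent and $x\cdot\nabla\psi=0$. Multiplying the equation by $x\cdot\nabla\psi$ therefore shows that $r^{2-n}\int_{B_r(0)}|\nabla\psi|^2$ is non-decreasing. By (L1), for $r>R$ this quantity is at most
\[
r^{2-n}\int_{B_R(0)}|\nabla\psi|^2+C\|\nabla\psi\|^2_{*;\Omega\setminus B_R(0)} .
\]
Letting $r\to\infty$ and then $R\to\infty$, we see that it vanishes identically.
\end{proof}

\section{Convexity on time slices and the local energy inequality}\label{sec:energy}

Fix $\Omega$, a number $K$, a map $\varphi:\Omega\to N$ with $\nabla\varphi\in L^{n,q}$, a compact set $Z\subset\Omega$, and a compact neighborhood $Z'$ of $Z$. Constants in this section may depend on all of these. We call $(v,f)$ \emph{admissible} if $v:\Omega\to N$, $f\in L^2_\loc$, and
\[
-\Delta v=A(v)(\nabla v,\nabla v)+f,\qquad v=\varphi\text{ on }\partial\Omega,\qquad\|\nabla v\|_{n,q}\le K .
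\]

\begin{lemm}\label{lem:scale}
Let $n=3$. For every $\ep>0$ there is $c>0$ such that every admissible pair satisfies
\[
\sup_{x\in Z}\|\nabla v\|_{*;B_r(x)}\le\ep,\qquad\text{where }r=\frac{c}{1+\|f\|_{2;Z'}^2}.
\]
\end{lemm}

\begin{proof}
We may assume that $\ep$ is small. If the statement fails, there are admissible pairs $(v_k,f_k)$, points $x_k\in Z$ and radii $r_k$ with
\[
r_k(1+\|f_k\|^2_{2;Z'})\to0,\qquad\|\nabla v_k\|_{*;B_{r_k}(x_k)}>\ep .
\]
Whenever some $x'\in B_{2r_k}(x_k)$ has $\|\nabla v_k\|_{*;B_{r_k/2}(x')}>\ep$, replace $(x_k,r_k)$ by $(x',r_k/2)$. By (L2) this process stops, and it moves $x_k$ by at most four times the original radius.

Now rescale by $r_k$, keeping the notation. Then
\begin{equation}\label{eq:picked}
\|\nabla v_k\|_{*;B_1(x_k)}>\ep,\qquad\|\nabla v_k\|_{*;B_{1/2}(x')}\le\ep\quad\text{for all }x'\in B_2(x_k).
\end{equation}
In dimension three the rescaling multiplies $\|f_k\|_2^2$ by $r_k$, so $f_k\to0$ in $L^2_\loc$. Apply Lemma \ref{lem:compact} to these time-independent maps, and then Lemma \ref{lem:static}. We find that a subsequence of $(v_k)$ converges in $W^{1,2}_\loc$ to a constant. In the half-space case, the rescaled boundary data $\varphi_k$ converge to the same constant. In the whole-space case, let $\varphi_k$ denote that constant.

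Let $\zeta$ be a cut-off function supported in a coordinate ball of radius $\frac13$ centered in $\overline{B_1(x_k)}$. Then $w_k=\zeta(v_k-\varphi_k)$ has zero boundary values on a smooth domain of fixed shape containing the support of $\zeta$. It solves
\[
-\Delta_{g_k}w_k=\zeta A(v_k)(\nabla v_k,\nabla v_k)+F_k+\operatorname{div}F_k',
\]
where $F_k\to0$ in $L^2$, and $F'_k=\zeta\nabla\varphi_k\to0$ in $L^{3,\infty}$ by \eqref{eq:data}. Interpolating the $L^p$ estimates for the Dirichlet problem and using \eqref{eq:picked}, we get
\[
\|\zeta\nabla v_k\|_*\le\|\nabla w_k\|_*+o(1)\le C\big\|\zeta|\nabla v_k|^2\big\|_{L^{3/2,\infty}}+o(1)\le C\ep\|\zeta\nabla v_k\|_*+o(1).
\]
Here $C$ depends only on $N$. If $C\ep<1$, it follows that $\|\zeta\nabla v_k\|_*\to0$. Covering $B_1(x_k)$ by finitely many sets on which such a $\zeta$ equals $1$, we contradict \eqref{eq:picked}.
\end{proof}

By \eqref{eq:A}, the failure of convexity of the energy at $v$ is measured by $\int|\nabla v|^2|w|^2$. The next lemma bounds this term. What matters is that the error in \eqref{eq:form} is linear in $\|f\|_2$.

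\begin{lemm}\label{lem:form}
Let $n\ge3$ and $\delta,m>0$. There is a constant $C$ such that, for every admissible pair and every $w\in W^{1,2}$ supported in $Z$ with $|w|\le m$,
\begin{equation}\label{eq:form}
\int|\nabla v|^2|w|^2\le\delta\int|\nabla w|^2+C\big(1+\|f\|_{2;Z'}\big)\|w\|_2 .
\end{equation}
Moreover, with a constant $C_v$ that also depends on $v$,
\begin{equation}\label{eq:form2}
\int|\nabla v|^2|w|^2\le\delta\int|\nabla w|^2+C_v\|w\|_2^2 .
\end{equation}
\end{lemm}

\begin{proof}
By (L2), $\nabla v$ is the sum of a bounded function and a function that is small in $L^{n,\infty}$. So \eqref{eq:form2} follows from (L3). For \eqref{eq:form} we use the inequality
\begin{equation}\label{eq:L4}
\int_Z|h|^2|w|^2\le m\|h\|^2_{4;Z}\|w\|_2 .
\end{equation}

\emph{Case $n\ge5$.} Take $h=\nabla v$, which is bounded in $L^4(Z)$ by (L1).

\emph{Case $n=4$.} Let $J$ be the set of integers $j$ with $2^j|\{|\nabla v|>2^j\}|^{1/4}>\ep$. It has at most $C(K/\ep)^q$ elements. Let $h$ equal $\nabla v$ on $\bigcup_{j\in J}\{2^j<|\nabla v|\le2^{j+1}\}$, and $0$ elsewhere. Then
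\[
\|h\|_4^4\le CK^4\cdot\#J,\qquad\|\nabla v-h\|_*\le C\ep .
\]
Apply \eqref{eq:L4} to $h$ and (L3) to $\nabla v-h$, and take $\ep$ small.

\emph{Case $n=3$.} Let $r$ be given by Lemma \ref{lem:scale}, with $c$ small, and let $S=\{|\nabla v|>1/r\}$. The bound in $L^{3,\infty}$ gives
\[
\int_{\Omega\setminus S}|\nabla v|^4\le\frac Cr,\qquad\int_S|\nabla v|^2\le Cr .
\]
By \eqref{eq:L4}, the set $\Omega\setminus S$ contributes at most $Cr^{-1/2}\|w\|_2$ to the left-hand side of \eqref{eq:form}.

To handle $S$, cover $Z$ by coordinate cubes $S_i$ with bounded overlap and side comparable to $r$, each contained in a ball $B_r(x)$ with $x\in Z$. The mean $w_i$ of $w$ on $S_i$ satisfies $|w_i|^2\le m|w_i|\le Cr^{-3/2}\|w\|_2$. Hence, by (L3),
\begin{align*}
\int_S|\nabla v|^2|w|^2&\le2\sum_i\int_{S_i}|\nabla v|^2|w-w_i|^2+2\sum_i|w_i|^2\int_{S\cap S_i}|\nabla v|^2\\
&\le C\ep^2\int|\nabla w|^2+Cr^{-1/2}\|w\|_2 .
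\end{align*}
Choose $\ep$ with $C\ep^2\le\delta$, and note that $r^{-1/2}\le C(1+\|f\|_{2;Z'})$.
\end{proof}

We state the energy inequality with a weight, so that it also applies in similarity variables.

\begin{prop}\label{prop:energy}
Let $G>0$ be a smooth function on $\Omega$. Suppose that $u:\Omega\times[0,T]\to N$ has $u_t\in L^2_\loc(\Omega\times[0,T])$ and $\nabla u\in L^\infty(0,T;L^{n,q})$, has a time-independent trace on $\partial\Omega$, and is a distributional solution of
\[
u_t-\Delta u-\nabla\log G\cdot\nabla u=A(u)(\nabla u,\nabla u).
\]
Then, for every compactly supported Lipschitz function $\eta$ on $\Omega$ and all $0\le s<t\le T$,
\begin{equation}\label{eq:energy}
\int\eta^2|\nabla u(\cdot,t)|^2G+\int_s^t\!\!\int\eta^2|u_t|^2G\le\int\eta^2|\nabla u(\cdot,s)|^2G+4\int_s^t\!\!\int|\nabla\eta|^2|\nabla u|^2G .
\end{equation}
\end{prop}

\begin{proof}
The map $u$ is continuous in time with values in $L^2_\loc$. Hence $\nabla u(\cdot,\tau)$ is weakly continuous in $\tau$, and both the Lorentz bound and the boundary condition hold for every $\tau$. We may assume that $s=0$. Put $\varphi=u(\cdot,0)$, extend $u$ by $\varphi$ to negative times, and let $Z$ be the support of $\eta$. With $f=\nabla\log G\cdot\nabla u-u_t$, the pair $(u(\cdot,\tau),f(\cdot,\tau))$ is admissible for a.e.\ $\tau>0$.

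For $h>0$, set
\[
w_h(\cdot,\tau)=u(\cdot,\tau)-u(\cdot,\tau-h),\qquad e(\tau)=\frac12\int\eta^2|\nabla u(\cdot,\tau)|^2G .
\]
Since $w_h$ is bounded and vanishes on $\partial\Omega$, we may test the equation at time $\tau$ with $h^{-1}G\eta^2w_h$. We use \eqref{eq:A} and the identity
\[
2\langle\nabla u,\nabla w_h\rangle=|\nabla u(\cdot,\tau)|^2-|\nabla u(\cdot,\tau-h)|^2+|\nabla w_h|^2 .
\]
For a.e.\ $\tau$ this gives
\begin{equation}\label{eq:tested}
\frac{e(\tau)-e(\tau-h)}h+\int G\,\frac{w_h}h\cdot\big(\eta^2u_t+2\eta\langle\nabla\eta,\nabla u\rangle\big)\le R_h(\tau),
\end{equation}
where
\[
R_h=\frac1h\Big(\Lambda\int G\eta^2|\nabla u|^2|w_h|^2-\frac12\int G\eta^2|\nabla w_h|^2\Big)_+ .
\]

Apply Lemma \ref{lem:form} to $\sqrt G\,\eta w_h$, with $\delta=1/(4\Lambda)$. The gradient terms are absorbed by the negative term in $R_h$. Since $w_h$ is bounded, \eqref{eq:form} and \eqref{eq:form2} give respectively
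\[
R_h(\tau)\le C\big(1+\|f(\cdot,\tau)\|_{2;Z'}\big)\Big\|\frac{w_h}h\Big\|_{2;Z},\qquad R_h(\tau)\le C(\tau)\,h\Big\|\frac{w_h}h\Big\|_{2;Z}^2 .
\]
Now $w_h/h\to u_t$ in $L^2(Z\times(0,T))$. Along a sequence $h\to0$, the second bound therefore shows that $R_h\to0$ almost everywhere, while the right-hand side of the first converges in $L^1(0,T)$. By the generalized dominated convergence theorem, $\int_0^TR_h\to0$.

Integrate \eqref{eq:tested} over $(0,t)$. The first term becomes $\frac1h\int_{t-h}^te-e(0)$, and $e$ is lower semicontinuous. In the limit,
\[
e(t)+\int_0^t\!\!\int\eta^2|u_t|^2G\le e(0)+2\int_0^t\!\!\int|\eta||u_t||\nabla\eta||\nabla u|\,G .
\]
Young's inequality yields \eqref{eq:energy}.
\end{proof}

\section{Ancient solutions with bounded critical norm}\label{sec:ancient}

\begin{thm}\label{thm:liouville}
Let $\Omega$ be a model space of dimension $n\ge3$, and let $U:\Omega\times(-\infty,0)\to N$ be a distributional solution of $U_t-\Delta U=A(U)(\nabla U,\nabla U)$. Suppose that $U_t\in L^2_\loc$, that $\nabla U\in L^\infty(-\infty,0;L^{n,q}(\Omega))$, and that $U$ is constant on $\partial\Omega\times(-\infty,0)$. Then $U$ is constant.
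\end{thm}

\begin{proof}
\textbf{Step 1: Reduction to a self-similar solution.}
Let $V(y,s)=U(e^{-s/2}y,-e^{-s})$ and $G(y)=e^{-|y|^2/4}$. Then $V$ is constant on $\partial\Omega$, its gradient has the same Lorentz bound as that of $U$, and
\[
V_s-\Delta V-\nabla\log G\cdot\nabla V=A(V)(\nabla V,\nabla V)\quad\text{on }\Omega\times\RR .
\]
By (L1), the function $\Phi(s)=\int_\Omega|\nabla V(\cdot,s)|^2G$ is bounded. Moreover, the part of this integral over $\{|y|>R\}$ tends to zero as $R\to\infty$, uniformly in $s$. Letting $\eta$ increase to $1$ in Proposition \ref{prop:energy}, we obtain
\[
\Phi(s_2)+\int_{s_1}^{s_2}\!\!\int_\Omega|V_s|^2G\le\Phi(s_1)\qquad\text{for }s_1<s_2 .
\]
In particular, $\iint|V_s|^2G<\infty$.

Apply Lemma \ref{lem:compact} to the translates $V(y,s-k)$ on $\Omega\times[0,1]$. A subsequence converges to a map $\psi(y)$ that is independent of $s$, is constant on $\partial\Omega$, has $\nabla\psi\in L^{n,q}$, and solves
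\begin{equation}\label{eq:shrinker}
-\Delta\psi+\tfrac12\,y\cdot\nabla\psi=A(\psi)(\nabla\psi,\nabla\psi).
\end{equation}
The strong convergence of the gradients and the monotonicity of $\Phi$ give
\[
\sup_s\Phi(s)=\lim_{s\to-\infty}\Phi(s)=\int_\Omega|\nabla\psi|^2G .
\]
It thus suffices to show that $\psi$ is constant. Then $\nabla U=0$, and $U_t=0$ by the equation.

\smallskip
\textbf{Step 2: The profile is constant.}
By Lemma \ref{lem:static}, $\psi$ is smooth. So $W(x,t)=\psi(x/\sqrt{-t})$ is a smooth solution of the flow for $t<0$. Write $H_R=\{x^n>R\}$. Then
\begin{equation}\label{eq:tail}
\|\nabla W(\cdot,t)\|_{*;H_R}=\|\nabla\psi\|_{*;H_{R/\sqrt{-t}}} .
\end{equation}
By (L2), we can fix $R>0$ so that this is as small as we wish for all $t\in(-3,0)$. By (L1), Lemma \ref{lem:eps} then applies with $r=\frac12$ at every point of $H_{R+1}\times(-2,0)$. Hence $|\nabla W|\le C$ on that set, and consequently
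\[
|W_t-\Delta W|\le C|\nabla W|\le C .
\]

By the interior $L^p$ estimates, $W$ extends continuously to $H_{R+2}\times[-1,0]$, and $W_t$ and $\nabla^2W$ are square integrable on bounded subsets of $H_{R+2}\times(-1,0)$. The quantity \eqref{eq:tail} tends to zero as $t\to0$, so $W(\cdot,0)$ is a constant $c$ on $H_{R+2}$. Theorem \ref{thm:ESS}, applied to $W-c$ with time reversed, gives $W=c$ on $H_{R+2}\times(-1,0)$.

Thus $\psi=c$ on an open set. By \eqref{eq:shrinker} we have $|\Delta\psi|\le C|\nabla\psi|$ on compact sets, so $\psi\equiv c$ by Theorem \ref{thm:Aronszajn}.
\end{proof}

\section{Weak solutions with bounded critical norm}\label{sec:main}

Let $u$ be a weak solution of \eqref{eq:flow} satisfying \eqref{eq:hyp}. By weak continuity the bound $K$ holds at every time, so that $\nabla u_0\in L^{n,q}(M)$. Proposition \ref{prop:energy} applies to $u$ with $G=1$. Define
\[
\mu(r)=\sup\Big\{\rho^{-n}\int_{Q_\rho(z)\cap\{t>0\}}|\nabla u|^2\ :\ z\in M\times(0,T],\ 0<\rho\le r\Big\}.
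\]

\begin{prop}\label{prop:vanish}
We have $\mu(r)\to0$ as $r\to0$.
\end{prop}

\begin{proof}
Otherwise there are $\delta>0$, radii $r_k\to0$ and points $z_k=(x_k,t_k)$ with
\begin{equation}\label{eq:conc}
r_k^{-n}\int_{Q_{r_k}(z_k)\cap\{t>0\}}|\nabla u|^2\ge\delta .
\end{equation}
After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $t_k\le ar_k^2$ for some constant $a$.} Let $\eta=\exp(-\dist(x_k,\cdot)/r_k)$, so that $|\nabla\eta|\le\eta/r_k$. This function is allowed in \eqref{eq:energy} even if $M$ is non-compact, by a cut-off argument, since $\nabla u$ and $\nabla u_0$ are square integrable. Gronwall's inequality gives
\[
\int_M\eta^2|\nabla u(\cdot,t)|^2\le e^{4a}\int_M\eta^2|\nabla u_0|^2\qquad\text{for }t\le t_k .
\]
Balls of radius $s$ have volume at most $Cs^ne^{Cs}$. So, by (L1), for large $k$,
\[
r_k^{2-n}\int_M\eta^2|\nabla u_0|^2\le C\sum_{j\ge1}e^{-j}j^{n-2}\|\nabla u_0\|^2_{*;B_{jr_k}(x_k)} .
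\]
The right-hand side tends to zero by (L2) and dominated convergence. This contradicts \eqref{eq:conc}.

\emph{Case 2: $t_k/r_k^2\to\infty$.} Fix $R>1$. Use \eqref{eq:energy} on $[t_k-R^2r_k^2,t_k]$ with a cut-off function at scale $Rr_k$. Together with (L1), this gives
\[
r_k^{2-n}\int_{Q_{Rr_k}(z_k)}|u_t|^2\le CK^2R^{n-2}\qquad\text{for large }k .
\]
Rescale $u$ parabolically by $r_k$ about $z_k$, using the coordinates of Section \ref{sec:prelim}. The time derivatives of the rescaled maps $u_k$ are then locally bounded in $L^2$, and their boundary data satisfy \eqref{eq:data}.

Apply Lemma \ref{lem:compact} with $f_k=-\partial_tu_k$ on each interval $[-R^2,0]$, and take a diagonal subsequence. The limit $U$ satisfies the hypotheses of Theorem \ref{thm:liouville}, and is therefore constant. Since the gradients converge strongly, this again contradicts \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
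Let $r$ be small, and let $Q=Q_{2r}(z)\subset M\times(0,T]$. Use H\"older's inequality between the exponents $2$ and $\frac{11}4$, and bound the latter norm by (L1). For some $\theta\in(0,1)$ we get
\begin{equation}\label{eq:interp}
r\Big(\fint_Q|\nabla u|^{5/2}\Big)^{2/5}\le C\mu(4r)^{\theta/2}K^{1-\theta}.
\end{equation}

For (a), let $r_1$ be small. Given an interior point $z=(x,t)$ with $t>0$, put $r=\frac12\min\{d(x),\sqrt t,r_1\}$. By Proposition \ref{prop:vanish} and \eqref{eq:interp}, if $r_1$ is small enough depending on $\ep$, then Lemma \ref{lem:eps} applies to $u$ with $\lambda=0$ and gives
\[
r^2|\nabla u|^2\le\frac\ep4\quad\text{on }Q_{r/2}(z).
\]
Thus $\nabla u$ is locally bounded in $(M\setminus\partial M)\times(0,T]$. The linear $L^p$ and Schauder theory \cite{LSU} shows that $u$ is smooth there. The same bound gives \eqref{eq:grad} with $C_\ep=\ep r_1^{-2}$.

For (b), we may assume that $\partial M\ne\emptyset$, so that $M$ is compact. Extend $u_0|_{\partial M}$ to a smooth map $\varphi:M\to\RR^L$. Then $w=u-\varphi$ vanishes on $\partial M$, and $|w_t-\Delta w|\le2\Lambda|\nabla w|^2+\lambda$ for some constant $\lambda$. By Proposition \ref{prop:vanish} and \eqref{eq:interp}, Lemma \ref{lem:eps} applies to $w$ on all sufficiently small cylinders, including those that meet $\partial M$. So $\nabla u$ is bounded on $M\times[\tau,T]$ for each $\tau>0$, and the linear theory gives smoothness up to the boundary.
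\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
For a.e.\ $t$, the slice $u=u(\cdot,t)$ has finite energy, $u_t\in L^2(M)$, and the equation can be tested with any bounded map in $W^{1,2}_0(M)$. Testing with $w$ and using \eqref{eq:A}, we find
\begin{align*}
E(v)-E(u)+\int_Mu_t\cdot w&=\frac12\int_M|\nabla w|^2+\int_MA(u)(\nabla u,\nabla u)\cdot w\\
&\ge\frac12\int_M|\nabla w|^2-\Lambda\int_M|\nabla u|^2|w|^2 .
\end{align*}
The Hardy inequality states that
\[
\int_M\frac{|w|^2}{d^2}\le C_H\int_M|\nabla w|^2\qquad\text{for }w\in W^{1,2}_0(M);
\]
it is trivial when $\partial M=\emptyset$. Combined with \eqref{eq:grad}, it gives
\[
\Lambda\int_M|\nabla u|^2|w|^2\le\Lambda\ep C_H\int_M|\nabla w|^2+\Lambda\Big(\frac\ep t+C_\ep\Big)\int_M|w|^2 .
\]
Choosing $\ep$ with $\Lambda\ep C_H\le\frac14$ and $\Lambda\ep\le\frac18$ yields \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
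Let $u,v$ be the two solutions, and set $y(t)=\int_M|u-v|^2$. This function is absolutely continuous. Apply \eqref{eq:convex} to $u$ with competitor $v(\cdot,t)$, and to $v$ with competitor $u(\cdot,t)$. When we add the two inequalities the energies cancel, leaving
\[
y'(t)\le\Big(\frac1{2t}+C\Big)y(t)\qquad\text{for a.e. }t .
\]
Hence $t^{-1/2}e^{-Ct}y(t)$ is non-increasing. Since the initial maps agree,
\[
y(t)\le t\int_0^t\!\!\int_M|u_t-v_t|^2 .
\]
So $t^{-1/2}e^{-Ct}y(t)\to0$ as $t\to0$, and therefore $y\equiv0$.
\end{proof}

\appendix

\section{Gradient estimate assuming a small Morrey norm}

The following lemma is of a well-known type; compare \cite{W}. Its proof uses the potential estimate of Hedberg \cite{He} and Adams \cite{Ad}. We include it to cover the form needed above. Let $p=\frac52$.

\begin{lemm}\label{lem:eps}
There are positive constants $\ep_0,r_0,C$, depending only on $\Omega$ and $\Lambda$, with $r_0=1$ for a model space, such that the following holds. Let $r\le r_0$, $\lambda\ge0$ and $Q=Q_{2r}(z_0)$. Suppose that $w$ is bounded, $\nabla w\in L^p(Q)$, $w$ vanishes on the part of $Q$ lying over $\partial\Omega$, and $w_t-\Delta w$ is a function with
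\[
|w_t-\Delta w|\le2\Lambda|\nabla w|^2+\lambda .
\]
Suppose also that $\int_{Q\cap Q_\rho(z)}|\nabla w|^2\le\ep_0^2\rho^n$ for all $z\in Q$ and $\rho\le4r$. Then
\[
r\|\nabla w\|_{\infty;Q_{r/2}(z_0)}\le C(\sigma+\sigma^2),\qquad\text{where }\sigma=r\Big(\fint_Q|\nabla w|^p\Big)^{1/p}+\lambda r^2 .
\]
\end{lemm}

\begin{proof}
Rescale so that $r=1$. The rescaled metrics have uniformly bounded geometry, so the following two linear facts hold with uniform constants \cite[Chapter IV]{LSU}.

First, the gradient of the Dirichlet heat kernel is at most $C(\dist(x,y)+\sqrt t)^{-n-1}$ at unit scale. Hence, if $F$ is supported in $Q$, its heat potential $v$ satisfies on $Q$
\[
|\nabla v(z)|\le C\,IF(z),\qquad IF(z):=\sum_{j\ge-2}2^{j(n+1)}\int_{Q_{2^{-j}}(z)}|F| .
\]
Second, if $h$ solves the heat equation in $Q_\rho(z)$, $\rho\le1$, and vanishes over $\partial\Omega$, then
\begin{equation}\label{eq:caloric}
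\sup_{Q_{\rho/2}(z)}|\nabla h|\le C\Big(\fint_{Q_\rho(z)}|\nabla h|^p\Big)^{1/p}.
\end{equation}

Fix $z\in Q_1(z_0)$ and $\rho\le1$, and put
\[
a(\rho)=\Big(\fint_{Q_\rho(z)}|\nabla w|^p\Big)^{1/p},\qquad F=|\nabla w|^2\mathbf 1_{Q_\rho(z)} .
\]
With $\mathcal M$ denoting the parabolic maximal function, the $j$-th term of $IF$ is at most $\min\{C2^{-j}\mathcal MF,\ 2^j\ep_0^2\}$. Summing gives $IF\le C\ep_0(\mathcal MF)^{1/2}$.

Write $w=v+h$, where $v$ is the heat potential of $(w_t-\Delta w)\mathbf 1_{Q_\rho(z)}$. Since $p/2>1$, the maximal theorem gives
\[
\Big(\fint_{Q_\rho(z)}|\nabla v|^p\Big)^{1/p}\le C\ep_0a(\rho)+C\lambda .
\]
Together with \eqref{eq:caloric}, this shows for $\theta\le\frac12$ that
\[
a(\theta\rho)\le C_1\big(1+\theta^{-(n+2)/p}\ep_0\big)a(\rho)+C_1\theta^{-(n+2)/p}\lambda .
\]
Choose $\theta$ with $2C_1\le\theta^{-1/4}$, and then $\ep_0\le\theta^{(n+2)/p}$. Iterating, we obtain $a(\rho)\le C\rho^{-1/4}\sigma$ for all $z\in Q_1(z_0)$ and $\rho\le1$.

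Finally, decompose $w=v+h$ in the same way on $Q_1(z_0)$. The last bound gives
\[
|\nabla v|\le C\sum_{j\ge-2}2^{-j}2^{j/2}\sigma^2+C\lambda\le C(\sigma+\sigma^2)\qquad\text{on }Q_1(z_0),
\]
and \eqref{eq:caloric} gives the same estimate for $\nabla h$ on $Q_{1/2}(z_0)$.
\end{proof}

\section{Two unique continuation results}

Both statements concern vector-valued functions. They are used only in the proof of Theorem \ref{thm:liouville}.

\begin{thm}[{\cite[Theorem 5.1]{ESS}}]\label{thm:ESS}
Let $P=\{x^n>0\}\times(0,1)$. Suppose that $w$, $w_t$ and $\nabla^2w$ are square integrable on bounded subsets of $P$, that $w(\cdot,0)=0$, and that
\[
|w_t+\Delta w|\le C(|\nabla w|+|w|),\qquad|w(x,t)|\le Ce^{C|x|^2}\qquad\text{in }P .
\]
Then $w\equiv0$ in $P$.
\end{thm}

\begin{thm}[\cite{Ar}]\label{thm:Aronszajn}
Let $w$ be smooth on a connected open subset of $\RR^n$, and suppose that $|\Delta w|\le C(|\nabla w|+|w|)$ on each compact subset, with $C$ depending on the subset. If $w$ vanishes on a nonempty open set, then $w\equiv0$.
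\end{thm}

\end{document}
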